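\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\Kh}{\widetilde{\mathit{Kh}}}
\newcommand{\HF}{\mathit{HF}}
\newcommand{\HFK}{\widehat{\mathit{HFK}}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\sps}{\mathbf{s}}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Mor}{Mor}

\title{Khovanov homology of links with essential Conway spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the smallest dimension of the reduced Khovanov homology, over $\Z/2$, of a link with an essential Conway sphere. This answers a question of Hanselman, Rasmussen and Watson, who proved a lower bound of $5$. The minimum is $10$. It is attained by exactly one link up to mirror image, and every other link with an essential Conway sphere has dimension at least $12$. The proof attaches a convex polygon to each Conway tangle and applies the Brunn--Minkowski inequality. Along the way, we show that the Khovanov multicurve detects the $(2,-2)$-pretzel tangle.
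\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the reduced Khovanov homology \cite{Kho} of links $L\subset S^3$. We use coefficients in $\bF=\Z/2$, so that the choice of basepoint is irrelevant, and we write
\[
\rho(L):=\dim_{\bF}\Kh(L).
\]

A \emph{Conway sphere} for $L$ is a sphere which meets $L$ transversely in four points. It divides $L$ into two tangles, which may have closed components. A tangle is \emph{split} if its four-punctured boundary sphere compresses in the tangle complement. A Conway sphere is \emph{essential} if neither tangle is split.

Hanselman, Rasmussen and Watson \cite[Section~1]{HRW1} proved that $\rho(L)\ge 5$ whenever $L$ has an essential Conway sphere. In the introduction to \cite{HRW2}, they asked for the smallest possible value of $\rho(L)$ among such links. The best example mentioned there is the Conway knot, for which $\rho=33$.

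In a separate development, Kotelskiy, Watson and Zibrowius \cite{KWZ} associated to a tangle $T$ a collection $\Kh(T)$ of immersed curves in the four-punctured sphere, and proved a gluing theorem. They later showed that each of these curves follows a straight line of rational slope \cite{KWZlinear}. Our goal is to use this structure to answer the question above.

\subsection{The minimal dimension}

Let $\sigma$ generate the braid group on two strands. For $n\in\Z$, let $A_n$ be the union of the closure of $\sigma^n$ with two parallel, unlinked copies of the braid axis. The link $A_1$ has three components, and its mirror image is $A_{-1}$. Our main result is the following:

\begin{thm}\label{thm:main}
The links $A_{\pm1}$ have essential Conway spheres, and $\rho(A_{\pm1})=10$. Every other link $L\subset S^3$ with an essential Conway sphere satisfies
\[
\rho(L)\ge 12.
\]
\end{thm}

The second bound is also sharp, since $\rho(A_0)=12$. Fixing the number of components gives the following:

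\begin{cor}\label{cor:components}
A knot with an essential Conway sphere has $\rho\ge 13$. Among two-component links with an essential Conway sphere, the minimum of $\rho$ is $12$.
\end{cor}

\subsection{Tangles of small area}

Each component of $\Kh(T)$ has a slope, which is a primitive vector $s\in\Z^2$ up to sign, and a length $\ell\ge1$. It is also of one of two types, called \emph{rational} and \emph{special}. We form the Minkowski sum $Z(T)\subset\R^2$ of the segments $[0,\ell s]$ over all components, and we write $a(T)$ for its area. The number $a(T)$ does not depend on the parametrization of the boundary.

\begin{prop}\label{prop:area}
If $L$ is obtained by gluing tangles $T$ and $T'$ in any way, then
\[
\rho(L)\ge 2\sqrt{a(T)\,a(T')}.
\]
\end{prop}

Hence a link with small $\rho$ has a tangle of small area on at least one side of any Conway sphere. To describe these tangles, let $P$ be the \emph{ring tangle}, which consists of two parallel strands and a round circle enclosing both of them. This is also the $(2,-2)$-pretzel tangle.

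\begin{thm}\label{thm:small}
Suppose that $T$ is not split and $a(T)<6$. Then one of the following holds:
\begin{enumerate}
\item\label{type-flat} $a(T)=0$. All components of $\Kh(T)$ have the same slope, at least two are special, and their total length is at least $6$.
\item\label{type-B} $a(T)=4$, and $\Kh(T)$ consists of a rational component of length $1$ and slope $u$, together with special components of total length $4$ and slope $s$, where $u,s$ is a basis of $\Z^2$.
\item\label{type-ring} $a(T)=4$, and $T$ is the ring tangle, up to reparametrizing the boundary.
\end{enumerate}
\end{thm}

\subsection{Comparison with earlier techniques}

The bound in \cite{HRW1} comes from the spectral sequence of Ozsv\'ath and Szab\'o \cite{OSbranched} and a lower bound for $\widehat{\HF}$ of the branched double cover. That lower bound is sharp \cite{HRW2}, so the dimension of $\widehat{\HF}$ cannot give more than $5$.

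We instead argue on the Conway sphere itself. Multicurves were used in this way by Lidman, Moore and Zibrowius \cite{LMZ} for L-space knots, by Kotelskiy, Watson and Zibrowius \cite{KWZthin} for thin links, and by Kotelskiy, Lidman, Moore, Watson and Zibrowius \cite{KLMWZ} for cosmetic operations. The intersection counts in Section~\ref{sec:formula} are of the kind made in those papers. In \cite{KLMWZ}, the slope of a rational component of odd length is related to the connectivity of the tangle. We need this for all lengths, and we deduce it from the basepoint action studied by Hedden and Ni \cite{HN} and by Lipshitz and Sarkar \cite{LS}. The tangles of area $0$ turn out to describe band sums of split links, whose Khovanov homology was studied by Joshua Wang \cite{WangBand}.

\subsection{Further remarks}

We do not determine the minimum of $\rho$ among knots. Section~\ref{sec:examples} exhibits a knot with an essential Conway sphere and $\rho=17$, so this minimum is $13$, $15$ or $17$. Our arguments also use characteristic two, and we make no claim over other fields.

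\section{Preliminaries}

\subsection{Tangles and slopes}

We identify the four-punctured sphere with $(\R^2\setminus\Z^2)/G$, where $G$ is generated by the half-turns about lattice points. One puncture, denoted $*$, is distinguished. A \emph{slope} is a primitive vector in $\Z^2$ up to sign, and we set $\Delta(\alpha,\beta)=|\det(\alpha,\beta)|$.

A slope $\alpha$ determines two disjoint straight arcs which join the punctures in pairs. Attaching them to a tangle $T$ gives a link $T(\alpha)$. We call them the \emph{closing arcs}, and we write $\rho_T(\alpha)=\rho(T(\alpha))$. There is one nonzero class $c(T)\in(\Z/2)^2$ such that the closing arcs lie on different components of $T(\alpha)$ exactly when $\alpha\equiv c(T)$. All closures with $\alpha\not\equiv c(T)$ have the same number of components.

The branched double cover $M_T$ of $T$ has torus boundary, and the branched double cover of $T(\alpha)$ is the Dehn filling $M_T(\alpha)$. In particular, there is a homomorphism $d_T\colon\Z^2\to\Z$ such that
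\begin{equation}\label{eq:det}
\det T(\alpha)=|d_T(\alpha)|.
\end{equation}
We write $U_2$ for the two-component unlink.

\begin{lem}\label{lem:square}
If $T(\alpha)=U_2$ and $\Delta(\alpha,\beta)=1$, then $M_T$ is the exterior of a knot in $S^1\times S^2$, and $\det T(\beta)=n^2$, where $n$ is the winding number of this knot.
\end{lem}

\begin{proof}
The branched double cover of $U_2$ is $S^1\times S^2$. The manifold $M_T(\beta)$ is an integral surgery on the core of this filling, so its first homology is presented by a matrix $\left(\begin{smallmatrix}0&n\\ n&m\end{smallmatrix}\right)$.
\end{proof}

\subsection{Multicurves}

Choose one of the two arcs of slope $s$, and a line in $\R^2$ lying over it. Consider a curve which follows this line, passes $\ell$ consecutive lattice points on one side and the next $\ell$ on the other side, and repeats. Its image is a closed curve in the four-punctured sphere, of \emph{slope} $s$ and \emph{length} $\ell$. If the arc misses $*$, the curve is \emph{rational} and is denoted $\rr_\ell(s)$. Otherwise it is \emph{special} and is denoted $\sps_\ell(s)$.

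We use the following properties of $\Kh(T)$:

\begin{thm}\label{thm:KWZ}
Let $T$ be a tangle.
\begin{enumerate}
\item \cite[Theorem~1.13, Example~6.6]{KWZ} The multicurve $\Kh(T)$ is natural under reparametrizations of the boundary. For the rational tangle of slope $s$, it is $\rr_1(s)$.
\item \cite[Theorem~1.9]{KWZ} Suppose that a Conway sphere divides $L$ into $T$ and $T'$, and draw both multicurves on this sphere. Then
\[
2\rho(L)=\dim\HF(\Kh(T),\Kh(T')).
\]
\item \cite{KWZlinear} Up to grading shifts, $\Kh(T)$ is a finite union of curves $\rr_\ell(s)$ with $\ell\ge 1$ and curves $\sps_\ell(s)$ with $\ell$ even, all with the trivial local system.
\item\label{KWZ-split} \cite{KLMWZ} If all components of $\Kh(T)$ equal $\rr_1(s)$ for a single slope $s$, then $T$ is split.
\end{enumerate}
\end{thm}

For two distinct curves from this list, $\dim \HF$ is their minimal intersection number. For two copies of the same curve, it is their minimal intersection number plus $2$. See \cite[Section~5]{KWZ}.

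\subsection{Complexes and Euler characteristics}\label{sec:complexes}

We also need the algebra underlying $\Kh(T)$; see \cite[Section~4]{KWZ} and \cite[Section~2]{KWZlinear}. Fix two slopes at distance one, and call them $0$ and $\infty$. By naturality, any such pair may be used. Let $\bullet$ and $\circ$ be the corresponding crossingless tangles. The Bar-Natan complex $\cD(T)$ is built from copies of $\bullet$ and $\circ$. Its morphisms are generated by saddles $S$ between the two objects and by a dot $D$ on each object, subject to $DS=SD=0$. The element $H=D+S^2$ is central. There is a bigraded homotopy equivalence
\begin{equation}\label{eq:cone}
\Cone\big(H\colon\cD(T)\to\cD(T)\big)\simeq\bigoplus_{\gamma}\cD_\gamma,
\end{equation}
where $\gamma$ ranges over the components of $\Kh(T)$, and $\cD_\gamma$ is the complex read off from $\gamma$.

For $\gamma=\rr_\ell(0)$, all generators are $\bullet$. The complex consists of two directed paths of $\ell$ arrows with common endpoints. The arrows alternate between $D$ and $S^2$, and the two paths start with different labels. For $\gamma=\sps_\ell(0)$, the complex consists of two copies of the row
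\[
\circ\xrightarrow{S}\bullet\xrightarrow{D}\bullet\xrightarrow{S^2}\bullet\cdots\bullet\xrightarrow{D}\bullet\xrightarrow{S}\circ,
\]
which has $\ell$ generators $\bullet$, together with an arrow $D$ from each end of the first row to the same end of the second. For slope $\infty$, exchange $\bullet$ and $\circ$.

Write the graded Euler characteristic of $\cD(T)$ as $x[\bullet]+y[\circ]$, with $x,y\in\Z[q^{\pm1}]$. The cone in \eqref{eq:cone} multiplies this by $1-q^2$, up to a unit $\pm q^j$. Hence $(x,y)$ is a sum of contributions of the components of $\Kh(T)$. Up to units, these include
\begin{equation}\label{eq:classes}
\rr_\ell(0)\mapsto\left(\frac{1-(-q^2)^\ell}{1+q^2},\,0\right),\qquad
\sps_\ell(0)\mapsto(1-q^{2\ell})\left(\frac{-q}{1+q^2},\,1\right).
\end{equation}
For slope $\infty$ the two entries are exchanged. The two one-crossing tangles show that the curves $\rr_1(\pm1)$ contribute $(1,-q)$ and $(-q,1)$, in some order.

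Let $\delta=q+q^{-1}$, and let $J$ be the graded Euler characteristic of $\Kh$, so that $J(U_2)=\delta$. Then
\begin{equation}\label{eq:Jones}
J(T(0))=\delta x+y\quad\text{and}\quad J(T(\infty))=x+\delta y.
\end{equation}
Each equation holds exactly if the orientation of $T$ extends over the closure, and up to a unit in general. Evaluating at $q=i$ gives
\begin{equation}\label{eq:detxy}
\det T(0)=|y(i)|\quad\text{and}\quad\det T(\infty)=|x(i)|.
\end{equation}
Recall that a link with $m$ components has $J(1)=2^{m-1}$, and that $J'(1)$ is determined by $m$ and the total linking number. In particular, $\rho(L)$ is odd exactly when $L$ is a knot. Also $\det L\le\rho(L)$.

\begin{lem}\label{lem:odd}
Suppose that $\Delta(s,t)=1$ and that each component of $\Kh(T)$ has slope $s$ or $t$. Then some component has odd length.
\end{lem}

\begin{proof}
Take $s=0$ and $t=\infty$. If all lengths were even, then \eqref{eq:classes} would give $x(1)=y(1)=0$. By \eqref{eq:Jones}, the polynomial $J(T(0))$ would vanish at $q=1$, which is impossible.
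\end{proof}

\subsection{Links of small dimension}

The next statement collects results of Kronheimer and Mrowka \cite{KM}, Baldwin and Sivek \cite{BS}, and Xie and Zhang \cite{XZ}.

\begin{thm}\label{thm:detect}
If $\rho(L)=1$, then $L$ is the unknot. If $\rho(L)=2$, then $L$ is $U_2$ or the Hopf link. If $\rho(L)=3$, then $L$ is a trefoil. If $\rho(L)=4$ and $L$ has two components, then $L$ is a $(2,\pm4)$-torus link.
\end{thm}

\begin{lem}\label{lem:five}
If $\rho(K)=5$, then $\det K\in\{3,5\}$.
\end{lem}

\begin{proof}
The link $K$ is a knot, of some genus $g\ge1$. Dowlin's spectral sequence \cite{Dowlin} and universal coefficients give $\dim\HFK(K;\Q)\le5$. Let $b_j=b_{-j}$ be the dimension in Alexander grading $j$. We have $b_g\ge1$ by \cite{OSgenus}, and $b_{g-1}\ge b_g$ by a theorem of Jiajun Wang \cite{WangTop}.

If $g=1$, then $b_1=1$, so the Alexander polynomial is $1\pm(t-2+t^{-1})$. If $g\ge2$, then $b_g=b_{g-1}=1$, and there is room for only one more generator, in grading $0$. Since the Alexander polynomial takes the value $1$ at $t=1$, it must be
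\[
1\pm(t^g-t^{g-1}-t^{1-g}+t^{-g}).
\]
In both cases, the value at $t=-1$ is $1\pm4$.
\end{proof}

\section{A dimension formula}\label{sec:formula}

In this section we express $\rho(L)$ in terms of slopes and lengths, and we prove Proposition~\ref{prop:area}.

\subsection{The statement}

For curves $\gamma,\gamma'$ of slopes $s,s'$ and lengths $\ell,\ell'$, define
\[
\langle\gamma,\gamma'\rangle=
\begin{cases}
\ell\ell'\Delta(s,s')&\text{if }s\ne s',\\
2\min(\ell,\ell')&\text{if $s=s'$ and the types agree},\\
0&\text{if $s=s'$ and the types differ}.
\end{cases}
\]

\begin{prop}\label{prop:formula}
If a Conway sphere divides $L$ into $T$ and $T'$, then
\[
\rho(L)=\sum_{\gamma\subset\Kh(T)}\ \sum_{\gamma'\subset\Kh(T')}\langle\gamma,\gamma'\rangle.
\]
\end{prop}

\begin{proof}
By Theorem~\ref{thm:KWZ}, we must show that $\dim\HF(\gamma,\gamma')=2\langle\gamma,\gamma'\rangle$.

Suppose first that $s\ne s'$. Draw each lift close to its line, changing sides only at points away from the lines of the other slope. Each lift of $\gamma$ then meets each lift of $\gamma'$ once, so the curves are in minimal position. Near its intersections with $\gamma'$, the curve $\gamma$ looks like $\ell$ parallel copies of the simple closed curve of slope $s$, and likewise for $\gamma'$. These simple closed curves meet in $2\Delta(s,s')$ points. Hence the count is $2\ell\ell'\Delta(s,s')$.

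If $s=s'$ and the types differ, then the curves lie near disjoint arcs.

Finally, suppose that both curves follow the same arc, with $\ell\le\ell'$. Fix a line over this arc. Its stabilizer in $G$ acts simply transitively on the gaps between consecutive lattice points. A lift along the line is a sequence of signs, recording whether it passes above or below each lattice point. Call a change of sign a \emph{switch}. Each curve has one rising and one falling switch per period, and half-turns preserve this distinction.

Define an \emph{exchange} to be a pair of lifts, one of each curve, together with a finite run of $j\ge0$ consecutive lattice points at which their signs agree, such that one lift is strictly above the other just before the run and strictly below it just after. The intersection points in minimal position correspond to the orbits of exchanges under the stabilizer. We count orbits by placing the relevant switch of $\gamma$ in a fixed gap.
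\begin{enumerate}
\item If $j=0$, both lifts switch in the same gap, in opposite directions. This gives $2$ orbits.
\item If $j\ge1$ and there is no switch inside the run, then one lift switches at the left end and the other at the right end. This is possible exactly when $j<\ell$. For each such $j$ we choose the common sign and the lift which switches on the left. This gives $4(\ell-1)$ orbits.
\item A switch inside the run is shared by both lifts. If $\ell=\ell'$, the lifts then agree everywhere, and there is no exchange. If $\ell<\ell'$, they agree on a run of $2\ell$ points, and this is an exchange. This gives $2$ orbits.
\end{enumerate}
The total is $4\ell$ if $\ell<\ell'$, and $4\ell-2$ if $\ell=\ell'$. In the second case $\gamma=\gamma'$, so we add $2$. Thus $\dim\HF(\gamma,\gamma')=4\ell$ in both cases.
\end{proof}

\subsection{The seminorm and the polygon}

Let $w_T(s)$ be the total length of the components of $\Kh(T)$ of slope $s$, and let $k_T(s)$ be the number of rational components of slope $s$. Define a seminorm on $\R^2$ by
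\[
f_T(\alpha)=\sum_s w_T(s)\Delta(\alpha,s).
\]
Taking $T'$ to be rational in Proposition~\ref{prop:formula} gives
\begin{equation}\label{eq:closure}
\rho_T(\alpha)=f_T(\alpha)+2k_T(\alpha).
\end{equation}
It follows that $|d_T(\alpha)|\le f_T(\alpha)$ for all but finitely many slopes. Both sides are continuous and homogeneous, so in fact
\begin{equation}\label{eq:detf}
\det T(\alpha)\le f_T(\alpha)\quad\text{for every slope }\alpha.
\end{equation}

The area of a sum of segments is the sum of the areas of the parallelograms spanned by pairs of them. Hence
\begin{equation}\label{eq:area}
a(T)=\sum_{\{s,t\}}w_T(s)w_T(t)\Delta(s,t),
\end{equation}
where the sum is over unordered pairs of slopes.

\begin{proof}[Proof of Proposition~\ref{prop:area}]
Let $B=\sum_{s,t}w_T(s)w_{T'}(t)\Delta(s,t)$. By Proposition~\ref{prop:formula}, we have $\rho(L)\ge B$. The polygon $Z(T)+Z(T')$ has area $a(T)+a(T')+B$. By the Brunn--Minkowski inequality, this is at least $\big(\sqrt{a(T)}+\sqrt{a(T')}\big)^2$.
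\end{proof}

\section{The basepoint action}

We now obtain two restrictions on $\Kh(T)$ from the module structure on the Khovanov complex of a closure.

Let
\[
R=\Mor(\bullet,\bullet)=\bF[H,D]/(D^2+HD)\quad\text{and}\quad C=\Mor(\bullet,\cD(T)).
\]
Then $C$ is a bounded complex of finitely generated $R$-modules which are free over $\bF[H]$. It is the reduced Bar-Natan complex of $T(0)$; see \cite[Section~4]{KWZ}. The quotient $\bar C=C/HC$ is the reduced Khovanov complex of $T(0)$, with basepoint $*$. It is a complex over $\bar R=\bF[D]/(D^2)$, where $D$ acts at a second basepoint $p$ on the other closing arc. Applying $\Mor(\bullet,-)$ to \eqref{eq:cone} gives an isomorphism
\begin{equation}\label{eq:split}
\bar C\simeq\Cone(H\colon C\to C)\simeq\bigoplus_\gamma\Mor(\bullet,\cD_\gamma)
\end{equation}
in the derived category of $R$-modules.

For $\gamma=\rr_\ell(0)$, the summand in \eqref{eq:split} is a bounded complex of finitely generated free $R$-modules. It is not acyclic, since its differential vanishes modulo $(H,D)$. For $\gamma=\sps_\ell(0)$, the summand is acyclic, since $\gamma$ is disjoint from the arc which represents $\bullet$.

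\subsection{Connectivity}

\begin{prop}\label{prop:connectivity}
Every rational component of $\Kh(T)$ has slope congruent to $c(T)$ modulo $2$.
\end{prop}

\begin{proof}
We may assume that the component is $\rr_\ell(0)$. Suppose that $*$ and $p$ lie on the same component of $T(0)$.

Following \cite{HN,LS}, we may slide $p$ along the link without changing $\bar C$ in the derived category of $\bar R$. Indeed, moving $p$ past a crossing replaces $D$ by $D'=D+\partial h+h\partial$, where $h$ is the reversed saddle map at that crossing. The saddle joins the two sheets which carry the dots, so $hD=D'h$. Hence $(\mathrm{id},h)$ is an $A_\infty$ quasi-isomorphism, with no higher terms.

Once $p$ is adjacent to $*$, the action of $D$ is zero. Thus $\bar C$ is isomorphic in the derived category of $R$ to a sum of shifted copies of $\bF=R/(H,D)$. The Krull--Schmidt theorem holds for complexes with finite dimensional homology, so the same is true of the summand $\Mor(\bullet,\cD_{\rr_\ell(0)})$. This summand is a nonzero bounded complex of free modules. Therefore $\bF$ has finite projective dimension over $R$. This is a contradiction, because $R$ is singular at $(H,D)$.
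\end{proof}

\begin{cor}\label{cor:even}
Every term in \eqref{eq:area} is even.
\end{cor}

\begin{proof}
If $w_T(s)$ and $w_T(t)$ are both odd, then both slopes carry rational components. Hence $s\equiv t$ modulo $2$, and $\Delta(s,t)$ is even.
\end{proof}

\subsection{Tangles with one slope}

We use the following theorem of Lipshitz and Sarkar:

\begin{thm}[\cite{LS}]\label{thm:LS}
Let $L$ be a link with two basepoints. If the reduced Khovanov complex of $L$ is quasi-isomorphic to a bounded complex of free $\bar R$-modules, then a sphere in $S^3\setminus L$ separates the basepoints. In this case, $\Kh(L)$ is a free $\bar R$-module.
\end{thm}

\begin{prop}\label{prop:flat}
Suppose that $T$ is not split, and that all components of $\Kh(T)$ have the same slope. Then at least two components are special, and the total length of all components is at least $6$.
\end{prop}

\begin{proof}
Take the common slope to be $0$. By \eqref{eq:split}, the cone of $H$ on $C$ is quasi-isomorphic to a bounded complex of finitely generated free $R$-modules. Its derived tensor product with $\bF$ therefore has finite dimensional homology. Since $H$ acts by zero on $\bF$, this tensor product is a sum of two shifted copies of
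\[
C\otimes^{\mathbf L}_R\bF\simeq\bar C\otimes^{\mathbf L}_{\bar R}\bF.
\]
Hence the minimal free resolution of $\bar C$ over $\bar R$ is bounded. By Theorem~\ref{thm:LS}, the link $T(0)$ is a split union $L_1\sqcup L_2$, with one closing arc in each $L_j$. Moreover, $\Kh(T(0))$ is free over $\bar R$.

By \eqref{eq:closure}, we have $\rho_T(0)=2k_T(0)$, so there is a rational component. Each rational component gives a nonzero, hence free, summand of $\Kh(T(0))$, and counting dimensions shows that each such summand has rank one. Its two generators over $\bF$ differ by $2$ in quantum grading. On the other hand, \eqref{eq:classes} shows that the summand of $\rr_\ell(0)$ has Euler characteristic $1-(-q^2)^\ell$, up to a unit. Thus every rational component has length $1$. Since $T$ is not split, Theorem~\ref{thm:KWZ}\eqref{KWZ-split} shows that there is a special component.

The closing arcs of $T(0)$ lie on different components, so we can orient $T$ compatibly with both $T(0)$ and $T(\infty)$. Let $L_\#$ be the connected sum of $L_1$ and $L_2$ along those components. Then $J(T(0))=\delta J(L_\#)$, and \eqref{eq:Jones} gives
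\[
(\delta^2-1)\,y=\delta\big(J(T(\infty))-J(L_\#)\big).
\]
The links $T(\infty)$ and $L_\#$ are both band sums of $L_1$ and $L_2$. They have the same number of components and the same total linking number. Hence $y'(1)=0$. If the special components have lengths $\ell_1,\dots,\ell_m$, then
\[
y=\sum_{j=1}^m\pm q^{n_j}(1-q^{2\ell_j})
\]
by \eqref{eq:classes}. Therefore $\sum_j\pm\ell_j=0$, which forces $m\ge2$.

The total length is thus at least $5$. If it equals $5$, there is only one rational component. Then $T(0)$ is a split link with $\rho=2$, so it is $U_2$. Also $\rho_T(\infty)=5$. The determinant of $T(\infty)$ is a square by Lemma~\ref{lem:square}, which contradicts Lemma~\ref{lem:five}.
\end{proof}

\section{Tangles of small area}

This section contains the proof of Theorem~\ref{thm:small}. We first compute the multicurve of the ring tangle and give a criterion for recognizing this tangle.

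\subsection{The ring tangle}\label{sec:ring}

Draw the strands of $P$ vertically. We choose coordinates so that the slope $\lambda=(1,0)$ joins the two top ends and the two bottom ends, and so that $P(n,1)$ is the closure of $\sigma^n$ together with its axis. Then $c(P)=(0,1)$. The link $P(\lambda)$ is $U_2$, the link $P(0,1)$ is a connected sum of two Hopf links, and the links $P(\pm1,1)$ are $(2,\pm4)$-torus links. Hence
\begin{equation}\label{eq:Pvalues}
\rho_P(\lambda)=2\quad\text{and}\quad\rho_P(0,1)=\rho_P(\pm1,1)=4.
\end{equation}
The manifold $M_P$ is the twisted $I$-bundle over the Klein bottle. Its boundary is incompressible, so $P$ is not split.

\begin{lem}\label{lem:ring}
The multicurve $\Kh(P)$ consists of $\rr_1(2,1)$ and $\rr_1(-2,1)$.
\end{lem}

\begin{proof}
By Proposition~\ref{prop:connectivity}, all components of slope $\lambda$ are special. Let $W$ be their total length, which is even. We have $f_P(\lambda)=2$, and rational components are at odd distance from $\lambda$. So the remaining components are either a single curve of length $2$ at distance one from $\lambda$, or two curves $\rr_1(m,1)$ and $\rr_1(n,1)$ with $m,n$ even. Lemma~\ref{lem:odd} rules out the first option. By \eqref{eq:closure} and \eqref{eq:Pvalues},
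\[
W+|1-m|+|1-n|=W+|1+m|+|1+n|=4.
\]
The only solutions are $W=2$ with $m=n=0$, and $W=0$ with $\{m,n\}=\{2,-2\}$. The first gives $\rho_P(0,1)=6$, contrary to \eqref{eq:Pvalues}.
\end{proof}

In particular, $a(P)=4$ and
\begin{equation}\label{eq:ring-values}
f_P(\alpha)\ge4\Delta(\alpha,\lambda),\qquad
\rho_P(n,1)=\begin{cases}4&\text{if }|n|\le1,\\6&\text{if }|n|=2,3,\\2|n|&\text{if }|n|\ge4.\end{cases}
\end{equation}

\begin{lem}\label{lem:recognize}
Suppose that $s,u$ is a basis of $\Z^2$ with $u\equiv c(T)$, and that
\[
\rho_T(s)=2\quad\text{and}\quad\rho_T(u+s)=\rho_T(u-s)=4.
\]
Then $T$ is the ring tangle, up to reparametrization.
\end{lem}

\begin{proof}
None of the three slopes is congruent to $c(T)$, so all three closures have two components. By Theorem~\ref{thm:detect}, the links $T(u\pm s)$ are $(2,\pm4)$-torus links. Hence
\[
2d_T(s)=d_T(u+s)-d_T(u-s)\in\{0,\pm8\}.
\]
Since $\det T(s)\le2$, we get $\det T(s)=0$, and so $T(s)=U_2$.

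By Lemma~\ref{lem:square}, the manifold $M_T$ is the exterior of a knot of winding number $2$ in $S^1\times S^2$. This knot has a lens space surgery. Ni and Vafaee \cite{NV} proved that a knot in $S^1\times S^2$ with an L-space surgery has fibered exterior. The fibers have boundary slope $s$, so the fibration extends over $S^1\times S^2$, where the fibers become spheres. Thus the fiber of $M_T$ is an annulus, and the monodromy exchanges its boundary circles. It follows that $M_T$ is Seifert fibered over a disk with two cone points of order $2$.

The Seifert fiber generates the center of $\pi_1(M_T)$. By \cite[Theorem~2.2]{MS}, we may therefore assume that the covering involution preserves the Seifert fibration. The involution acts by $-1$ on $H_1(\partial M_T)$, so it reverses the fibers and reflects the base. If the reflection exchanged the cone points, the quotient would be a punctured $\R P^3$ rather than a ball. Hence it fixes both cone points, and $T$ is a Montesinos tangle with two rational summands of denominator $2$. After twisting the boundary, this is the $(2,-2)$-pretzel tangle.
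\end{proof}

\subsection{Proof of Theorem~\ref{thm:small}}

If only one slope occurs in $\Kh(T)$, then Proposition~\ref{prop:flat} gives case~\eqref{type-flat}. If three or more occur, then $a(T)\ge6$ by Corollary~\ref{cor:even}. So assume that exactly two slopes $u$ and $s$ occur, with $w_T(u)\le w_T(s)$. Then $a(T)\in\{2,4\}$. We go through the six possible values of
\[
\big(w_T(u),w_T(s),\Delta(u,s)\big),
\]
using \eqref{eq:closure} and Theorem~\ref{thm:detect} throughout. When $\Delta(u,s)=2$, we write $\alpha=(u+s)/2$ and $\beta=(u-s)/2$. These vectors form a basis of $\Z^2$.

\smallskip
\emph{The case $(1,2,1)$.} The slope $u$ carries a rational component, so $k_T(s)=0$ by Proposition~\ref{prop:connectivity}. Hence $T(s)$ is the unknot, and both links $T(u\pm s)$ are trefoils. Then $d_T(u+s)$ and $d_T(u-s)$ both lie in $\{\pm3\}$, but they differ by $2d_T(s)=\pm2$. This is impossible.

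\smallskip
\emph{The case $(1,2,2)$.} Both $T(\alpha)$ and $T(\beta)$ are trefoils. By \eqref{eq:det}, one of $T(u)$ and $T(s)$ has determinant $6$. This contradicts \eqref{eq:detf}, since $f_T(u)=4$ and $f_T(s)=2$.

\smallskip
\emph{The case $(1,1,2)$.} Each of $T(\alpha)$ and $T(\beta)$ is $U_2$ or the Hopf link. Take $\alpha=0$ and $\beta=\infty$, so that the two components are $\rr_1(\pm1)$. By Section~\ref{sec:complexes}, there are fourth roots of unity $\zeta,\zeta'$ with
\[
x(i)=\zeta-i\zeta'\quad\text{and}\quad y(i)=\zeta'-i\zeta.
\]
Hence $|x(i)|^2+|y(i)|^2=4$. By \eqref{eq:detxy}, one closure is $U_2$ and the other has determinant $2$. This contradicts Lemma~\ref{lem:square}.

\smallskip
\emph{The case $(1,4,1)$.} By Proposition~\ref{prop:connectivity}, the components of slope $s$ are special. This is case~\eqref{type-B}.

\smallskip
\emph{The case $(1,1,4)$.} One of the vectors $(u\pm s)/4$ is integral, so in a suitable basis the two slopes are $(\pm2,1)$. Then $c(T)=(0,1)$, $\rho_T(1,0)=2$ and $\rho_T(\pm1,1)=4$. Lemma~\ref{lem:recognize} gives case~\eqref{type-ring}.

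\smallskip
\emph{The case $(2,2,1)$.} By Lemma~\ref{lem:odd}, we may assume that $u$ carries a rational component. Then $u\equiv c(T)$ and $k_T(s)=0$, so $\rho_T(s)=2$ and $\rho_T(u\pm s)=4$. By Lemma~\ref{lem:recognize}, $T$ is the ring tangle. This contradicts Lemma~\ref{lem:ring}, since the two slopes of the ring tangle are at distance $4$.\qed

\begin{cor}\label{cor:one}
If $T$ is not split and $f_T(s)=1$, then the special components of slope $s$ have total length at least $4$.
\end{cor}

\begin{proof}
There is exactly one component whose slope is not $s$, and it is $\rr_1(u)$ with $\Delta(u,s)=1$. By Proposition~\ref{prop:connectivity}, all other components are special. Their total length is $a(T)$. It is nonzero by Theorem~\ref{thm:KWZ}\eqref{KWZ-split}, so it is at least $4$ by Theorem~\ref{thm:small}.
\end{proof}

\section{The minimal links}

We now compute the examples from the introduction, and then prove the lower bound.

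\subsection{Examples}\label{sec:examples}

The link $A_n$ is a union of two ring tangles, one containing each copy of the axis. The sphere between them is essential. In the coordinates of the first tangle, the second has components $\rr_1(n+2,1)$ and $\rr_1(n-2,1)$. By Proposition~\ref{prop:formula},
\[
\rho(A_n)=\rho_P(n+2,1)+\rho_P(n-2,1).
\]
Equation~\eqref{eq:ring-values} now gives $\rho(A_{\pm1})=10$ and $\rho(A_0)=12$.

Next, consider the $(2,-3)$-pretzel tangle. It is not split, since its branched double cover is the trefoil exterior. Its multicurve consists of $\rr_1(u)$ and $\sps_4(s)$, with $\Delta(u,s)=1$; see \cite[Section~2]{KWZlinear}. Gluing it to $P$ so that $s=\lambda$ and $u=(1,1)$ produces a two-component link with
\begin{equation}\label{eq:two-component}
\rho=4\cdot2+4=12.
\end{equation}
Gluing two copies of it so that the special slopes agree and the rational slopes are at distance one produces a knot with $\rho=1+4+4+8=17$.

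\subsection{Proof of Theorem~\ref{thm:main}}

Suppose that $L$ is the union of two non-split tangles $T$ and $T'$, and that $\rho(L)\le11$. We must show that $L=A_{\pm1}$. By Proposition~\ref{prop:area}, one of the tangles has area less than $6$, so Theorem~\ref{thm:small} applies to it. We treat the three cases of that theorem in order. Note that two special components of the same slope contribute at least $4$ to the sum in Proposition~\ref{prop:formula}.

\smallskip
\emph{Case \eqref{type-flat}.} Suppose that all components of $\Kh(T)$ have slope $s$. If $f_{T'}(s)\ge2$, then $\rho(L)\ge6\cdot2$. If $f_{T'}(s)=1$, then $T'$ has a special component of slope $s$ by Corollary~\ref{cor:one}, so $\rho(L)\ge6+2\cdot4$. If $f_{T'}(s)=0$, then both tangles have at least two special components of slope $s$, so $\rho(L)\ge4\cdot4$. Each is a contradiction.

By symmetry, both tangles have positive area. Hence both have area at least $4$, and both $f_T$ and $f_{T'}$ are norms.

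\smallskip
\emph{Case \eqref{type-B}.} Suppose that $\Kh(T)$ consists of $\rr_1(u)$ and special components of slope $s$ and total length $4$. Let $m$ be the number of special components of $\Kh(T')$ of slope $s$. Then
\begin{equation}\label{eq:caseB}
11\ge\rho(L)\ge4f_{T'}(s)+\rho_{T'}(u)+4m.
\end{equation}
If $f_{T'}(s)=1$, then Corollary~\ref{cor:one} gives $m\ge1$ and $\rho_{T'}(u)\ge4$, which violates \eqref{eq:caseB}. Hence
\[
f_{T'}(s)=2,\qquad m=0\qquad\text{and}\qquad f_{T'}(u)\le\rho_{T'}(u)\le3.
\]
For the tangles of area $4$ in Theorem~\ref{thm:small}, only one slope has norm less than $4$. Thus $a(T')\ge6$. On the other hand, $Z(T')$ is contained in a parallelogram with sides parallel to $s$ and $u$ and area $f_{T'}(s)f_{T'}(u)\le6$. So $Z(T')$ equals this parallelogram. It follows that only the slopes $s$ and $u$ occur in $\Kh(T')$, with
\[
w_{T'}(s)=3,\qquad w_{T'}(u)=2\qquad\text{and}\qquad k_{T'}(u)=0.
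\]
That is, $\Kh(T')$ consists of rational components of slope $s$ and one copy of $\sps_2(u)$.

The link $T'(u)$ has $\rho=3$, so it is a trefoil and has determinant $3$. Take $s=0$ and $u=\infty$. By \eqref{eq:classes}, only $\sps_2(\infty)$ contributes to $y$, and $y=1-q^2$ up to a unit. Hence $\det T'(s)=2$. By \eqref{eq:det}, one of the links $T'(u\pm s)$ has determinant $1$. Both have $\rho=5$, so this contradicts Lemma~\ref{lem:five}.

\smallskip
\emph{Case \eqref{type-ring}.} Suppose that $T=P$, with the coordinates of Section~\ref{sec:ring}. By \eqref{eq:ring-values},
\[
11\ge\rho(L)\ge\sum_t w_{T'}(t)f_P(t)\ge2w_{T'}(\lambda)+4f_{T'}(\lambda).
\]
Corollary~\ref{cor:one} rules out $f_{T'}(\lambda)=1$. Hence $f_{T'}(\lambda)=2$ and $w_{T'}(\lambda)\le1$.

Suppose that $w_{T'}(\lambda)=1$. Then $\lambda\equiv c(T')$, so every other component contributes a positive even number to $f_{T'}(\lambda)$. There is therefore only one other component, and $a(T')=2$. This is impossible, so $w_{T'}(\lambda)=0$.

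Since at least two slopes occur, $\Kh(T')$ consists of curves $\rr_1(m,1)$ and $\rr_1(n,1)$, where $|m-n|=a(T')\ge4$. Then
\[
\rho(L)=\rho_P(m,1)+\rho_P(n,1)\le11,
\]
and \eqref{eq:ring-values} leaves only $\{m,n\}=\{3,-1\}$ and $\{m,n\}=\{1,-3\}$. In both cases, Theorem~\ref{thm:small} shows that $T'$ is a reparametrization of the ring tangle.

It remains to check that a reparametrized ring tangle is determined by its two slopes. The tangle $P$ equals its mirror image, so it is enough to consider orientation-preserving mapping classes. Suppose that such a class preserves the pair of slopes $(\pm2,1)$. It then preserves $f_P$, so it fixes $\lambda$, the only slope of norm $2$. Hence it acts on the slopes $(n,1)$ by a translation, which must be trivial. A mapping class which acts trivially on slopes is the identity or one of the three mutations, and all of these are symmetries of $P$. Comparing with Section~\ref{sec:examples}, we conclude that $L=A_1$ or $L=A_{-1}$.\qed

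\begin{proof}[Proof of Corollary~\ref{cor:components}]
The links $A_{\pm1}$ have three components, so Theorem~\ref{thm:main} gives $\rho\ge12$ for knots and for two-component links. For a knot, $\rho$ is odd. For two-component links, the value $12$ is attained by \eqref{eq:two-component}.
\end{proof}

\end{document}
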